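# Betweenness Is Squared Eigenvector Centrality: Regression on Sparse, Noisy Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We develop asymptotic theory for betweenness centrality, and for regressions that use it, in sparse networks observed with error. There are three findings. First, betweenness is asymptotically the square of eigenvector centrality. This law holds for all mixing graphons if and only if mean degree diverges more slowly than every power of $n$. A version holds for every connected network, with an error bound computable from the data. Second, under bounded degrees, missing links create exactly classical measurement error in betweenness. We find the limit of OLS in closed form and give a corrected estimator that is consistent whenever the observed network has a giant component. Third, when degrees have infinite variance, betweenness follows a power law with exponent exactly 2, whatever the degree exponent. For independent links, this settles a question raised by Goh, Kahng and Kim (2001).

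## 1 Introduction

Applied researchers often regress an outcome on several centrality measures and read the results as evidence about mechanisms. Betweenness (Freeman 1977) counts the shortest paths through an agent and is taken to measure brokerage. Eigenvector centrality is taken to measure access to well-connected partners. Hochberg et al. (2007), for instance, use both to explain the performance of venture capital funds. Such comparisons presume that the measures carry different information and that they survive errors in network data.

Cai (2022) examines the second premise for degree, diffusion and eigenvector centrality in the model of Bickel and Chen (2009). He shows that OLS on the first two is consistent when mean degree diverges and that eigenvector centrality needs a denser network. He leaves bounded degrees open. His methods do not reach betweenness, which depends discontinuously on all the links and has no canonical definition on a matrix of latent intensities.

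We examine both premises for betweenness and make the following contributions.

1. **The square law.** Normalized betweenness converges to squared eigenvector centrality, and we determine exactly the sparsity range in which it does so. Within this range, a comparison of the two measures is a comparison of functional forms. The square root of betweenness also gives a consistent eigenvector regression at sparsity levels where the observed eigenvector fails.
2. **Bounded degrees.** The observation error in betweenness is uncorrelated with the truth and with covariates, and its variance is explicit. We obtain the attenuation of OLS and remove it without estimating the graphon.
3. **Heavy tails.** For every degree exponent between 2 and 3, the fraction of agents with betweenness above $nx$ decays like $1/x$ on all polynomial scales.

### Related Literature

Avella-Medina et al. (2020) and Dasaratha (2020) establish limits for degree, eigenvector and Katz–Bonacich centrality. Le and Li (2020) and Li, Chakraborty and Lunde (2025) treat regression on spectral statistics and subgraph counts. Chandrasekhar and Lewis (2016) correct for network sampling by fitting a formation model. Evidence on betweenness under noise comes from simulations (Costenbader and Valente 2003; Borgatti et al. 2006) and from the worst-case instability result of Segarra and Ribeiro (2015).

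The closest rigorous work we know is Aldous and Bhamidi (2010). They derive a product-form limit for shortest-path flows in the complete graph with exponential edge lengths. For locally tree-like models they give a heuristic and leave the proof open. Our Proposition 1 is a result of that kind, and its proof uses their picture of a shortest path entering and leaving a neighborhood. Ercsey-Ravasz and Toroczkai (2010) and Loomba and Jones (2021) give analytic approximations to betweenness. Exarchakos et al. (2026) treat it as a global measure, outside their convergence theory for sparse graphs. The squared eigenvector is the stationary law of the maximal-entropy random walk (Parry 1964; Burda et al. 2009), which is the idea behind Theorem 1.

For scale-free networks, Goh, Kahng and Kim (2001) and Goh et al. (2002) report a universal betweenness exponent near 2.2 from simulations. Barthélemy (2004) argues that it varies with the degree exponent. Bollobás and Riordan (2004) prove that it is 2 for scale-free trees. Our proof for graphs with cycles uses the chains of increasing weights of Chung and Lu (2002) and Norros and Reittu (2006).

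Section 2 gives the set-up and Section 3 the square law. Sections 4 and 5 treat consistency and bias correction. Section 6 concludes, and the appendices contain the proofs.

#### Notation

We write $\lambda_j(X)$ for the $j$th largest eigenvalue of $X$, $v_1(X)$ for its nonnegative unit leading eigenvector, and $\iota$ for the vector of ones. A bar denotes an average over agents. Paths have no repeated vertices, and a geodesic is a shortest path. Graph distance is $d(s,t)$, and $D_j(s)$ and $S_j(s)$ are the ball and sphere of radius $j$ about $s$. We abbreviate "with probability approaching 1" to w.p.a. 1.

## 2 Set-Up

### 2.1 Regression Model

The regression of interest is
$$Y_i=B_i\beta+W_i'\gamma+\varepsilon_i ,$$
where $B_i$ is true betweenness, defined below. Each agent also has a latent type $U_i\sim U[0,1]$.

**Assumption 1 (Regression).** The triples $(U_i,W_i,\varepsilon_i)$ are i.i.d. Given $(U_i,W_i)$, the error has mean zero, variance bounded away from zero and bounded fourth moment. Moreover $E\|W_i\|^4<\infty$ and $E[W_iW_i']$ is invertible.

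### 2.2 Data-Generating Process

Let $f:[0,1]^2\to[0,1]$ be symmetric and measurable. Let $T_f$ be its integral operator and $f_k$ the kernel of $T_f^k$.

**Assumption 2 (Graphon).** Let $A_{ij}=p_nf(U_i,U_j)$ and $A_{ii}=0$. Given all the triples, the links $\hat A_{ij}$, $i<j$, of the observed network $G$ are independent Bernoulli$(A_{ij})$. For some $k_0$, the kernel $f_{k_0}$ is bounded away from zero.

The last condition is what we mean by mixing. It allows infinite rank and covers every irreducible, aperiodic block model. Let $\phi>0$ be the leading eigenfunction, with $\int\phi^2=1$. Put $\mathcal T=T_f/\lambda_1(f)$ and $\theta_n=np_n\lambda_1(f)$.

**Assumption 3 (Sparsity).** $\theta_n\to\theta\in(1,\infty]$ and $\log\theta_n/\log n\to0$.

The condition $\theta>1$ says that $G$ has a giant component.

### 2.3 Centrality Statistics and OLS Estimation

Eigenvector centrality is $C^{(\infty)}=\sqrt n\,v_1(A)$. Let $\sigma_{st}$ count the geodesics from $s$ to $t$, and let $\sigma_{st}(i)$ count those having $i$ as an interior vertex.

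**Definition 1 (Betweenness).** Summing over ordered pairs of distinct connected agents,
$$\mathrm{Bet}_i=\sum_{s,t}\frac{\sigma_{st}(i)}{\sigma_{st}},\qquad \hat B_i=\frac{\mathrm{Bet}_i}{\overline{\mathrm{Bet}}}\qquad(0/0=0).$$

We allow two notions of the truth, indexed by $q\in[0,1]$.

- **Missing links ($q>0$).** The true network $G^*$ has link probabilities $A_{ij}/q$. Each link is recorded in $G$ independently with probability $q$. Then $B_i$ is normalized betweenness in $G^*$.
- **Latent network ($q=0$).** The truth is $A$, as in Cai (2022), and $B_i=(C_i^{(\infty)})^2$. Theorem 2 justifies this definition.

Let $\hat\beta$ be the OLS coefficient on $\hat B_i$ in the regression of $Y_i$ on $(\hat B_i,W_i)$. Let $P_W$ be the projection on the covariates and $M_W=I-P_W$.

## 3 The Square Law

### 3.1 A Bound for Arbitrary Networks

Our first result needs no model. In a connected network, draw an ordered pair of distinct agents $(s,t)$ uniformly. Let $\bar\ell$ and $\mathsf H$ be the mean and the entropy of $d(s,t)$, and put
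$$g=\exp\left\{\frac{\log(n-1)+E\log\sigma_{st}-\mathsf H}{\bar\ell}\right\}.$$
This is the branching rate implied by the network's distances. Let $\pi$ be the probability vector proportional to $\mathrm{Bet}_i+n-1$, which also credits each agent with the paths that she starts.

**Theorem 1.** *For every connected network, $\sqrt\pi\,'\hat A\sqrt\pi\ge g$. Consequently $g\le\lambda_1(\hat A)$ and*
$$\big\|\sqrt\pi-v_1(\hat A)\big\|^2\le 2\,\frac{\lambda_1(\hat A)-g}{\lambda_1(\hat A)-\lambda_2(\hat A)}.$$

So the square law holds in any network that has a spectral gap and whose distances are about as short as its leading eigenvalue permits. The reason is that geodesics then have nearly maximal entropy.

### 3.2 Sparse Networks

In very sparse networks $\lambda_1(\hat A)$ is driven by agents with unusually many links, and Theorem 1 becomes uninformative. The law nevertheless survives if we use the eigenvector of $A$.

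**Theorem 2 (Square Law).** *The following are equivalent.*

*(i) $np_n\to\infty$ and $\log(np_n)/\log n\to0$.*

*(ii) For every graphon satisfying Assumption 2,*
$$\frac1n\sum_{i=1}^n\Big(\hat B_i-\big(C_i^{(\infty)}\big)^2\Big)^2\overset p\to0 .$$

**Remark 1.** If also $np_n\ge\log n$, then $\|\hat A-A\|=O_p(\sqrt{np_n})$ (Lei and Rinaldo 2015). By Lemma 1 and the Davis–Kahan inequality, $\sqrt{\hat B_i}$ then agrees in mean square with the *observed* eigenvector centrality. The two regressors are asymptotically collinear.

The main step is an approximation that also covers bounded degrees. Fix integers $r=r_n\to\infty$ with $r\log\theta_n=o(\log n)$. Let $\mathcal P_i$ be the set of directed paths in $G$ with $2r$ links and midpoint $i$. Put $N_i=|\mathcal P_i|$.

**Proposition 1.** *Under Assumptions 2 and 3, for every $\nu\ge1$,*
$$\frac1n\sum_i\big|\hat B_i-N_i/\bar N\big|^\nu\overset p\to0\qquad\text{and}\qquad\frac1n\sum_i\hat B_i^{\,\nu}=O_p(1).$$

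A path in $\mathcal P_i$ has two arms. The expected number of choices for each is asymptotically proportional to $C_i^{(\infty)}$, which produces the square.

### 3.3 Heavy-Tailed Degrees

A bounded graphon excludes hubs. With infinite-variance degrees a different law appears. Let $2<\tau<3$ and $w_i=(n/i)^{1/(\tau-1)}$. Suppose that links are independent and that, for constants $c,C>0$,
$$c\min\{1,w_iw_j/n\}\le A_{ij}\le Cw_iw_j/n .$$
This covers the Chung–Lu and Norros–Reittu models with degree exponent $\tau$.

**Theorem 3 (Heavy Tails).** *For every $\tau\in(2,3)$ and $b\in(0,1)$,*
$$\frac{\log\#\{i:\mathrm{Bet}_i\ge n^{1+b}\}}{\log n}\overset p\to1-b .$$

The tail index is therefore 1, or equivalently the density exponent is 2. The exponent is universal, as Goh, Kahng and Kim proposed, but it is not 2.2. Squaring the weights would instead give tail index $(\tau-1)/2$.

## 4 Consistency

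We return to Assumptions 1–3. For $x\in(1,\infty)$ define
$$\psi_x=\sum_{k\ge1}x^{-k}\,\mathcal T^k(\phi^2),\qquad V(x)=\int\big(4\phi^2\psi_x+2\psi_x^2\big).$$
The function $V$ is positive and strictly decreasing. Set $V(\infty)=0$ and $\theta/0=\infty$. Let $V_0=\min_aE[(\phi(U_i)^2-W_i'a)^2]$.

**Theorem 4.** *Suppose Assumptions 1–3 hold and $V_0+V(\theta/q)>0$.*

*(a) The error $e_i=\hat B_i-B_i$ is asymptotically classical:*
$$\frac1n\sum_ie_iB_i\overset p\to0,\qquad\frac1n\sum_ie_iW_i\overset p\to0,\qquad\frac1n\sum_ie_i^2\overset p\to V(\theta)-V(\theta/q).$$

*(b) The OLS estimator satisfies*
$$\hat\beta\overset p\to\beta\,\frac{V_0+V(\theta/q)}{V_0+V(\theta)} .$$
*If $\beta\ne0$ and $q<1$, it is consistent if and only if $\theta=\infty$.*

*(c) If $\beta=0$, the heteroskedasticity-robust $t$-statistic converges to $N(0,1)$.*

Betweenness thus has the consistency threshold $np_n\to\infty$ that Cai (2022) finds for degree.

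**Example 1.** Let $f=1$ and $W_i=1$. Then $V_0=0$ and $V(x)=(4x-2)/(x-1)^2$. Suppose agents have eight links on average and a survey records half of them. OLS converges to $\beta V(8)/V(4)\approx0.39\beta$.

**Corollary 1.** *Suppose Assumptions 1 and 2 and condition (i) of Theorem 2 hold. Let $Y_i=C_i^{(\infty)}\beta+W_i'\gamma+\varepsilon_i$, with $\phi(U_i)$ not a linear combination of $W_i$. Then OLS on $(\sqrt{\hat B_i},W_i)$ is consistent for $\beta$.*

This includes the range $(\log\log n)^4\ll np_n\lesssim\sqrt{\log n/\log\log n}$, where Cai (2022) shows that OLS on the observed eigenvector is inconsistent.

## 5 Bias Correction

The second moment of $\hat B_i$ is inflated by pairs of paths that share links. We remove the inflation by discounting each shared link by $q$. With $|P\cap P'|$ the number of shared links and $0^0=1$, define
$$\hat S=\frac1{n\bar N^2}\sum_i\sum_{P,P'\in\mathcal P_i}q^{|P\cap P'|},\qquad\check\beta=\frac{\hat B'M_WY}{n\hat S-\hat B'P_W\hat B}.$$

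**Theorem 5.** *Under the conditions of Theorem 4, $\check\beta\overset p\to\beta$.*

The estimator uses $q$ but no model for $f$. In the latent case it simply keeps the pairs of paths with no common link.

## 6 Conclusion

In sparse graphon networks with diverging degrees, betweenness and eigenvector centrality measure the same attribute. With bounded degrees, the noise in betweenness is classical and can be corrected. With infinite-variance degrees, betweenness has a universal tail.

These results are asymptotic, and we give no rates or simulations. We expect convergence to be slow, because geodesics have only logarithmic length. Confidence intervals for nonzero $\beta$ remain open, as do clustered networks beyond the bound in Theorem 1.

## Appendix A: Proofs

We first state the lemmas, which are proved in Appendix B. Write $p=p_n$, $\lambda=\lambda_1(A)$ and $\varphi=C^{(\infty)}$. Positive constants $c,C$ may change from line to line.

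**Lemma 1.** *Under Assumption 2 there is $\rho<1$ such that, w.p.a. 1, for all $x,y$ and $k\ge1$,*
$$c\le\varphi_x\le C,\qquad\big|n\lambda^{-k}(A^k)_{xy}-\varphi_x\varphi_y\big|\le C\rho^k .$$
*Also $\lambda/\theta_n\overset p\to1$. For each fixed $k\ge0$, $\max_x|(\lambda^{-k}A^k\varphi^2)_x-(\mathcal T^k\phi^2)(U_x)|\overset p\to0$, where vectors are squared entrywise.*

The remaining lemmas use Assumptions 2 and 3. Except in the statement of Lemma 3, probabilities are conditional on types for which the bounds of Lemma 1 hold, and estimates are uniform over such types. In particular:

- $1+c\le\lambda=n^{o(1)}$ and $\lambda\asymp np$.
- The row sums of $A^k$ are $\asymp\lambda^k$.
- The entries of $A^k$ are at most $C\lambda^k/n$ for $k\ge1$, and at least $c\lambda^k/n$ for $k\ge k_1$, where $k_1$ is a constant.

Put $L=\log n/\log\lambda$. Then $L\to\infty$, $r=o(L)$ and $(np)^r=n^{o(1)}$. Let $P_a(v)$ count the paths of length $a$ starting at $v$, and put $z_v=\lambda^{-2r}N_v$.

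**Lemma 2.** *(a) For each integer $\nu$, $E\,P_a(v)^\nu\le C_\nu\lambda^{a\nu}$ for $a\le\log^2n$. Hence $z_v$ has bounded moments. For fixed $\epsilon>0$, outside an event of probability $O(n^{-20})$, $P_a(v)\le n^\epsilon\lambda^a$ for all $v$ and all such $a$.*

*(b) The ball $D_{2r}(v)$ induces a tree except with probability $n^{-1+o(1)}$.*

*(c) For a tree with $O(r)$ edges and root labelled $v$, the sum of $\prod_eA_e$ over non-injective labellings is at most $n^{-1+o(1)}$.*

**Lemma 3.** *Let $X_v(x)=\lambda^{-4r}\sum_{P,P'\in\mathcal P_v}x^{|P\cap P'|}$ for $x\in[0,1]$, and let $\mu_\phi=\int\phi$. For square-integrable $h$,*
$$\frac1n\sum_vz_vh(U_v,W_v)\overset p\to\mu_\phi^2E[\phi^2h],\qquad\frac1n\sum_vX_v(x)\overset p\to\mu_\phi^4\big(E\phi^4+V(\theta/x)\big).$$
*If $q>0$ and $z_v^*$ is the analogue of $z_v$ for $G^*$, then $\frac1n\sum_vz_vz_v^*$ has the same limit as $\frac1n\sum_vX_v(q)$.*

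**Lemma 4.** *Let $R$ and $S\ne\emptyset$ be disjoint vertex sets with $|R|\le n^{3/4}$. Let $k\ge k_1$ satisfy $|S|\lambda^k\le n^{2/3}$, and let $g\in[0,1]^n$ have $\bar g$ bounded away from zero. Let $S_k$ be the set of vertices at distance $k$ from $S$ in $G-R$. Then $\sum_{x\in S_k}g_x\ge c|S|\lambda^k$, except with probability $Ce^{-c\lambda|S|}+Cn^{-20}$.*

A connected pair $(s,t)$ at distance $\ell$ is called:

- ***$m$-fast*** if $\lambda^{\ell-1}\le mn$ and $\sigma_{st}\ge\lambda^\ell/(mn)$;
- ***$m$-slow*** if $\lambda\le m$ and there are $0\le j,k\le m$ with $|D_j(s)|\le m$, $|D_k(t)|\le m$ and $\lambda^{\ell-j-k}\le mn$;
- ***$m$-regular*** if it is $m$-fast or $m$-slow.

These properties are monotone in $m$. Let $M=\lfloor(10\log n)^4\rfloor$.

**Lemma 5.** *For $m\le M$, a given pair is connected but not $m$-regular with probability at most $C\exp(-m^{1/4})$.*

Hence the event $\Omega$ that all connected pairs are $M$-regular has probability $1-O(n^{-8})$. Put $b_v=\mathrm{Bet}_v/(nL)$. Let $b_v^{K,\eta}$ be the part of $b_v$ due to $K$-fast pairs with $d(s,v),d(v,t)\ge\eta L$. Write $\|X\|_\nu^\nu=\frac1n\sum_vE|X_v|^\nu$.

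**Lemma 6.** *For every $\nu$, $\|b1_\Omega\|_\nu\le C_\nu$. For every $\epsilon>0$ there are $K$ and $\eta\in(0,1/2)$ with $\|(b-b^{K,\eta})1_\Omega\|_1\le\epsilon$ for all large $n$.*

**Lemma 7.** *Fix $K$ and $\eta\in(0,1/2)$. For distinct $v,w$ there is a random variable $\zeta$ such that $b_v^{K,\eta}-\zeta z_v$ and $b_w^{K,\eta}-\zeta z_w$ both tend to zero in probability, uniformly in $v,w$.*

### A.1 Proof of Theorem 1

Given $(s,t)$, let $\Gamma$ be a uniformly chosen geodesic. Its entropy is $\log(n(n-1))+E\log\sigma_{st}$. Let $m_{uv}$ be the probability that $\Gamma$ steps from $u$ to $v$, divided by $\bar\ell$. Reversing paths shows that $m$ is symmetric. Its total mass is one and its row sums are $\pi_u$.

Define a second law $Q$ on walks. Start at a uniform vertex, draw a length from the law of $d(s,t)$, and move with transition probabilities $m_{uv}/\pi_u$. By Gibbs' inequality, the entropy of $\Gamma$ is at most
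$$-E\log Q(\Gamma)=\log n+\mathsf H+\bar\ell\sum_{u,v}m_{uv}\log\frac{\pi_u}{m_{uv}} .$$
By symmetry and Jensen's inequality,
$$\log g\le\sum_{u,v}m_{uv}\log\frac{\sqrt{\pi_u\pi_v}}{m_{uv}}\le\log\big(\sqrt\pi\,'\hat A\sqrt\pi\big).$$
Put $a=\sqrt\pi\,'v_1(\hat A)\in[0,1]$. Then $g\le a^2\lambda_1(\hat A)+(1-a^2)\lambda_2(\hat A)$, and the squared distance in the theorem is $2(1-a)\le2(1-a^2)$. ∎

### A.2 Proof of Proposition 1

Draw $v,w$ independently and uniformly, and let $\Delta=b_vz_w-b_wz_v$. The multiplier $\zeta$ cancels from this expression, so Lemmas 6 and 7 and the tightness of $z$ give $\Delta\overset p\to0$. All moments of $\Delta1_\Omega$ are bounded, so $E[|\Delta|^\nu;\Omega]\to0$. Averaging over $w$ and using Jensen's inequality,
$$\frac1n\sum_v|b_v\bar z-\bar bz_v|^\nu\overset p\to0 .$$
It remains to bound $\bar z$ and $\bar b$ below. Lemma 3 gives $\bar z\overset p\to\mu_\phi^2>0$.

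For $\bar b$, note that $G$ contains a graph from the same model with $\theta_n$ equal to a constant above 1. Sampled graphon matrices converge in cut distance (Lovász 2012, Lemma 10.16). If $n$ times the matrix of link probabilities converges in cut distance to an irreducible kernel of norm above 1, there is a component of linear size w.p.a. 1 (Bollobás, Janson and Riordan 2010, Theorem 1.1). So at least $cn^2$ pairs are connected. The expected number of pairs within distance $L/2$ is $O(n^{3/2})$. Hence $\bar b\ge c$ w.p.a. 1.

Dividing the display by $(\bar b\bar z)^\nu$ gives the first claim. Lemma 6 gives the second. ∎

### A.3 Proof of Theorem 2

**Sufficiency.** Under (i), Assumption 3 holds with $\theta=\infty$. By Lemma 3, the averages of $(z_v/\bar z)^2$ and of $\phi(U_v)^2z_v/\bar z$ both tend to $E\phi^4$. Hence $z_v/\bar z-\phi(U_v)^2\to0$ in empirical mean square. Apply Proposition 1 and Lemma 1.

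**Necessity.** If $np_n$ is bounded along a subsequence, a positive expected fraction of agents is isolated. These agents have $\hat B_i=0$ and $\varphi_i\ge c$, so (ii) fails.

Suppose instead that $np\ge n^{2/k}$ along a subsequence, for some integer $k\ge2$. Let $f$ equal $1$ on $[0,\frac12]^2$, $\frac12$ on $(\frac12,1]^2$ and $\epsilon$ elsewhere. Let $I$ be the agents in the second block, and condition on types with $|I|^2\ge n^2/5$.

For $s,t\in I$ and $2\le\ell\le k$, let $X_\ell$ count the $s$–$t$ paths of length $\ell$ inside $I$, and let $X'_\ell$ count the others. With $\mu_\ell=(np)^\ell/n$,
$$EX_\ell\ge c\mu_\ell,\qquad\operatorname{Var}X_\ell\le C\Big(\mu_\ell+\frac{\mu_\ell^2}{np}\Big),\qquad EX_\ell'\le\epsilon\mu_\ell .$$
The variance bound holds because two distinct paths sharing $j$ links share at least $j$ interior vertices. The constants depend only on $k$.

By Chebyshev's inequality there is $K=K(k)$ such that, with probability at least $0.9$, $X_\ell\ge\mu_\ell/K$ whenever $\mu_\ell\ge K$. On this event $\ell=d(s,t)\le k$, and $\sigma_{st}\ge\mu_\ell/K$ if $\ell\geq2$. The fraction of geodesics leaving $I$ is then at most $\sum_\ell KX'_\ell/\mu_\ell$, which has mean at most $kK\epsilon$. Also $d(s,t)\ge2$ with probability at least $\frac12$.

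For small $\epsilon$, therefore, the fraction of $s$–$t$ geodesics that stay in $I$ and have an interior vertex has mean at least $0.3$. These fractions are at most 1, so $\sum_{i\in I}\mathrm{Bet}_i\ge n^2/50$ with probability at least $0.2$.

The network contains an Erdős–Rényi graph of mean degree about $\epsilon n^{2/k}$, which has diameter at most $k$ w.p.a. 1 (Bollobás 1981). So $\sum_i\mathrm{Bet}_i\le kn^2$, and $\frac1n\sum_{i\in I}\hat B_i\ge1/(50k)$ with probability bounded away from zero. But $\frac1n\sum_{i\in I}\varphi_i^2\overset p\to\int_{1/2}^1\phi^2$, which tends to zero with $\epsilon$. Thus (ii) fails for small $\epsilon$. ∎

### A.4 Proof of Theorem 3

Put $\kappa=\tau-2$ and $\alpha=1/(1+\kappa)$, and write $w(S)=\sum_{i\in S}w_i$. For $y\ge1$,
$$\sum_{w_i>y}w_i\le Cny^{-\kappa},\qquad\sum_{w_i\le y}w_i^2\le Cny^{1-\kappa}.\tag{1}$$
If $y=n^a$ with $0<a<\alpha$, the class $I(y)=\{i:y\le w_i<2y\}$ has $\asymp ny^{-1-\kappa}$ members. Fix a small $\epsilon>0$.

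**Upper bound.** Choose $\delta>0$ with $(1+\delta)\kappa<1$ and $(1+\delta)/2<\alpha$. A vertex of weight $w\in[n^\epsilon,n^{1/2}]$ has at least $n^c$ expected neighbors in $I(w^{1+\delta})$. So w.p.a. 1 every such vertex has one. The vertices of weight at least $n^{1/2}$ are pairwise linked with probability at least $c$, so they are within distance 2 of each other w.p.a. 1. Hence the vertices of weight at least $n^\epsilon$ are within bounded distance of each other.

A breadth-first search that has neither died nor met these vertices meets them at its next step with probability at least $cn^{-\epsilon\kappa}$. By a union bound, w.p.a. 1 every search dies or meets them within $n^\epsilon$ steps. All finite distances are then at most $3n^\epsilon$, so $\sum_i\mathrm{Bet}_i\le3n^{2+\epsilon}$. At most $3n^{1-b+\epsilon}$ agents can have $\mathrm{Bet}_i\ge n^{1+b}$.

**Lower bound: counting chains.** The intervals $(\kappa^{h+1}\alpha,\kappa^h\alpha)$, $h\ge0$, cover $(0,\alpha)$ up to a countable set. So we can choose $h$ and $a\in(\kappa\alpha,\alpha)$ with
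$$b+2\epsilon<(1+\kappa)a\kappa^h<b+3\epsilon$$
and with $a/(1-a)$ not an integer power of $\kappa$. Since $1-\alpha=\kappa\alpha$, also $1-a\in(\kappa\alpha,\alpha)$. Define
$$y_0=n^a,\qquad y_0'=n^{1-a},\qquad y_{j+1}=y_j^\kappa n^{-\delta},\qquad y'_{j+1}=(y'_j)^\kappa n^{-\delta}\qquad(j<k).$$
Take $k>h$ large, and then a new $\delta>0$ small. We can arrange that all exponents are positive and distinct, that $n^{b+2\epsilon}\le y_h^{1+\kappa}\le n^{b+3\epsilon}$, and that
$$\Lambda:=n^{2-2k\delta}(y_ky_k')^{-1-\kappa}\ge n^{2-\epsilon}.$$
A *chain* is a path $x_k,\dots,x_0,x_0',\dots,x_k'$ with $x_j\in I(y_j)$ and $x'_j\in I(y'_j)$. By Chernoff bounds the following hold w.p.a. 1, along with their primed versions.

- Each vertex of $I(y_j)$ has $\asymp y_jy_{j+1}^{-\kappa}=(y_j/y_{j+1})^{1+\kappa}n^{-\delta}$ neighbors in $I(y_{j+1})$.
- Each vertex of $I(y_{j+1})$ has at most $\log n$ neighbors in $I(y_j)$, the mean being $O(n^{-\delta})$.
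- A positive fraction of the pairs in $I(y_0)\times I(y_0')$ is linked.

Multiplying, the number of chains is $\asymp\Lambda$, as is its expectation. Each vertex of $I(y_h)$ lies on at most $Cny_h^{1+\kappa}\log^hn$ chains.

**Lower bound: chains are geodesics.** Condition on the presence of a given chain. Let $R_k=\emptyset$. For $j=k,\dots,1$, let $R_{j-1}$ be the vertices off the chain, not found earlier, that are adjacent to $R_j\cup\{x_j\}$.

Suppose $w(R_j)\le y_jn^{-\delta/2}$. By (1), the expected number of vertices in $R_{j-1}$ with weight above $y_{j-1}$ is at most $Cy_jy_{j-1}^{-\kappa}=Cn^{-\delta}$. The expected total weight of the others is at most $Cy_{j-1}n^{-\delta}$. By induction, w.p.a. 1, $w(R_j)\le y_jn^{-\delta/2}$ for all $j$. Construct $R'_j$ in the same way from $x'_k$, avoiding the vertices already found.

Now consider two kinds of pairs, excluding the links of the chain:

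- pairs joining $\bigcup_j(R_j\cup\{x_j\})$ to $\bigcup_j(R'_j\cup\{x'_j\})$;
- pairs joining $R_j\cup\{x_j\}$ to some $x_i$ with $i<j$, and their primed versions.

Each such pair is either unexamined or known to be unlinked. The expected number of links among them is at most
$$\frac Cn\big(n^{-\delta/2}y_0y_0'+y_0y_1+y_0'y_1'\big)\to0 .$$
If there is none, the two explored sets are the balls $D_k(x_k)$ and $D_k(x'_k)$. They are joined only by the link $x_0x_0'$, and each half of the chain is a unique geodesic. So the chain is the unique geodesic between its ends.

By Markov's inequality, w.p.a. 1 at least $cn^{2-\epsilon}$ chains are unique geodesics. Each adds 1 to the betweenness of its vertex in $I(y_h)$. Vertices of $I(y_h)$ with betweenness below $n^{1+b}$ account for at most $Cn^{2+b}y_h^{-1-\kappa}=o(n^{2-\epsilon})$ of these chains. The number of remaining vertices is therefore at least
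$$\frac{cn^{2-\epsilon}}{ny_h^{1+\kappa}\log^hn}\ge n^{1-b-5\epsilon}.$$
Since $\epsilon$ was arbitrary, the theorem follows. ∎

### A.5 Proofs of Theorems 4 and 5 and Corollary 1

Apply Proposition 1 to $G$ and, if $q>0$, to $G^*$. With Lemmas 1 and 3 and the Cauchy–Schwarz inequality, we obtain these limits in probability:
$$\frac{\hat B'\hat B}n\to E\phi^4+V(\theta),\qquad\frac{\hat B'B}n,\ \frac{B'B}n,\ \hat S\to E\phi^4+V(\theta/q),\qquad\frac{W'\hat B}n,\ \frac{W'B}n\to E[\phi^2W_i].$$
Part (a) of Theorem 4 follows. Given types, covariates and networks, the errors are independent and centered, so $\hat B'M_W\varepsilon/n\overset p\to0$. Also $\hat B'P_W\hat B/n$ and $\hat B'P_WB/n$ tend to $E\phi^4-V_0$. Therefore
$$\frac{\hat B'M_WY}n\to\beta\big(V_0+V(\theta/q)\big),\qquad\frac{\hat B'M_W\hat B}n\to V_0+V(\theta),\qquad\hat S-\frac{\hat B'P_W\hat B}n\to V_0+V(\theta/q).$$
This proves part (b) and Theorem 5.

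For (c), let $\tilde B=M_W\hat B$. Its empirical second moment has a positive limit and its empirical fourth moment is $O_p(1)$. Lyapunov's theorem therefore applies conditionally to $\tilde B'\varepsilon$. Chebyshev's inequality shows that $\frac1n\sum\tilde B_i^2\varepsilon_i^2$ differs from its conditional mean by $o_p(1)$. The residuals differ from the errors by $o_p(1)(\hat B_i+\|W_i\|)$, so the fourth-moment bounds let us substitute them.

Corollary 1 follows from Theorem 2, since $|\sqrt{\hat B_i}-\varphi_i|\le C|\hat B_i-\varphi_i^2|$. ∎

## Appendix B: Proofs of Auxiliary Lemmas

### B.1 Proof of Lemma 1

We may take $k_0\ge2$, doubling it if necessary. For fixed $k\ge2$, Hoeffding's inequality for U-statistics and a union bound give
$$\max_{x,y}\big|n(np)^{-k}(A^k)_{xy}-f_k(U_x,U_y)\big|\overset p\to0.\tag{2}$$
So w.p.a. 1 all entries of $A^{k_0}$ are $\asymp(np)^{k_0}/n$. This implies $\lambda\asymp np$ and $\varphi_x\asymp1$.

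The stochastic matrix $Q_{xy}=A_{xy}\varphi_y/(\lambda\varphi_x)$ has stationary law $\varphi_y^2/n$. It satisfies $Q\le C/n$ and $Q^{k_0}\ge c/n$ entrywise. Doeblin's theorem bounds the total variation distance to stationarity after $k-1$ steps by $C\rho^k$. One more step gives the stated entrywise bound.

The same argument for $T_f$ gives $\phi\asymp1$ and $|\lambda_1(f)^{-k}f_k(u,v)-\phi(u)\phi(v)|\le C\rho^k$. Compare both bounds with (2). For every large fixed $k$, the ratio $(\lambda/\theta_n)^k$ lies w.p.a. 1 in an interval $[c,C]$ not depending on $k$. Hence $\lambda/\theta_n\overset p\to1$.

Taking $x=y$ and letting $k$ grow gives $\max_x|\varphi_x^2-\phi(U_x)^2|\overset p\to0$. The last claim follows by induction on $k$, using Hoeffding's inequality at each step. ∎

### B.2 Proof of Lemma 2

(a) Expand the $\nu$th moment and add the paths one at a time. Let $J$ be the union of $v$ and the earlier paths. It has at most $\Lambda=\nu a+1$ vertices. Let $e$ be its number of independent cycles. The next path $P$ has weight $\prod A_{xy}$, the product being over its links outside $J$.

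Cut $P$ at its visits to $J$. The pieces are links of $J$, some number $k$ of excursions that return to $J$, and a final tail. Adding $P$ raises $e$ by $k$.

If $e=k=0$, then $P$ follows the tree $J$ for $j$ steps, in at most $\nu$ ways, and then leaves it. The total weight is at most $\sum_jC\nu\lambda^{a-j}\le C_\nu\lambda^a$.

In general, there are at most $\Lambda^{3k+2}$ choices for the ends and lengths of the excursions and the start and length of the tail. These determine the odd-degree vertices of the link set $P\cap J$, which leaves at most $2^e$ choices for that set. Excursions of length $j$ with given ends weigh at most $C\lambda^j/n$, and tails at most $C\lambda^j$. The total weight is thus at most $C2^e\Lambda^2(C\Lambda^3/n)^k\lambda^a$.

Tuples whose union is a tree therefore contribute at most $C_\nu\lambda^{a\nu}$. The others contribute at most
$$\lambda^{a\nu}\sum_{e\ge1}(e+1)^\nu(C\Lambda^2)^\nu(C2^\nu\Lambda^3/n)^e=o(\lambda^{a\nu}).$$
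The remaining claims follow from $N_v\le P_r(v)^2$ and from Markov's inequality with $\nu$ large.

(b) Otherwise there is a path from $v$ ending in a cycle, with at most $4r+1$ links in all. The expected number of these is at most $Cr^2(Cnp)^{4r+1}/n=n^{-1+o(1)}$.

(c) A tree with $e$ edges has at most $(e+1)^2n^{e-1}$ such labellings, each of weight at most $p^e$. ∎

### B.3 Proof of Lemma 3

By Lemma 2 and the Cauchy–Schwarz inequality, pairs of paths whose union contains a cycle contribute $o(1)$ to the expectations. For tree-shaped unions we may sum over all labellings, injective or not.

Let $g_j=\lambda^{-j}A^j\iota$. These vectors are bounded, and $g_j=\bar\varphi\,\varphi+O(\rho^j)$. Then $Ez_v=g_{r,v}^2+o(1)$.

Two arms that share exactly their first $k\ge1$ links have normalized weight $(x/\lambda)^k(\lambda^{-k}A^kg_{r-k}^2)_v$. Let $s_v$ be the sum of these weights over $k\le r$. Each arm of $P$ shares links with at most one arm of $P'$, and conversely. There are four ways to match one pair of arms and two ways to match both. So
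$$EX_v(x)=g_{r,v}^4+4g_{r,v}^2s_v+2s_v^2+o(1).$$
By Lemma 1 and geometric domination of the series, $g_{r,v}\to\mu_\phi\phi(U_v)$ and $s_v\to\mu_\phi^2\psi_{\theta/x}(U_v)$, uniformly in $v$ and in probability. Here $\psi_\infty=0$.

The event that $P\subset G$ and $P'\subset G^*$ has probability $q^{|P\cap P'|-2r}\prod_{e\in P\cup P'}A_e$. Hence $Ez_vz_v^*=EX_v(q)$.

Finally, each statistic depends only on the ball of radius $r$, taken in $G^*$ with its recorded links when $q>0$. Exploring the balls about $v\ne w$ one after the other couples them with independent copies, outside an event of probability $n^{-1+o(1)}$. All moments are bounded, so the covariances are uniformly $o(1)$. Chebyshev's inequality, conditional on types and covariates, and the law of large numbers finish the proof. ∎

### B.4 Proof of Lemma 4

Let $S_0=S,S_1,\dots$ be the layers of the search. Put $X_j=\sum_{x\in S_j}(A^{k-j}g)_x$, so that $X_0\ge c|S|\lambda^k$. By Lemma 2 we may stop the search if ever $|S_j|>n^{0.01}|S|\lambda^j$. At most $2n^{3/4}$ vertices are then removed or explored.

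Given the past, $X_{j+1}$ is a sum over unexplored $y$ of independent terms in $[0,C\lambda^{k-j-1}]$. Vertex $y$ joins $S_{j+1}$ with probability at least $a_y-a_y^2$, where $a_y=\sum_{x\in S_j}A_{xy}\le p|S_j|$. Since $X_j=\sum_ya_y(A^{k-j-1}g)_y$, the conditional mean of $X_{j+1}$ is at least
$$X_j-C\lambda^{k-j-1}\big(n^{3/4}p|S_j|+np^2|S_j|^2\big)\ge X_j-n^{-1/5}X_0 .$$
Let $\delta_j=1/(10(j+1)^2)$. While $X_j\ge X_0/2$, Chernoff's bound shows that $X_{j+1}$ falls below $1-\delta_j$ times its conditional mean with probability at most $\exp(-c|S|\lambda^{j+1}/(j+1)^4)$. These probabilities sum to at most $Ce^{-c\lambda|S|}$.

If none of these events occurs, then $X_j\ge X_0/2$ for all $j\le k$, because $\sum\delta_j<1/6$ and $k=O(\log n)$. ∎

### B.5 Proof of Lemma 5

We may assume that $m$ is large. Put $\mu=\lfloor\sqrt{m/2}\rfloor$.

**Starting a search.** Run a breadth-first search from one vertex, avoiding a set of at most $n^{0.6}$ vertices. Stop at the first $j$ with $S_j=\emptyset$ or $\lambda|S_j|\ge\mu$. If $\lambda\ge\mu$, then $j=0$. In any case, we claim that $j\le\mu$ and $|D_j|\le m$, except with probability $C\exp(-c\mu/\log\mu)$.

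Choose a constant $m_0$ for which Lemma 4, with $g=\iota$, fails with probability at most $1/2$ when $|S|\ge m_0$. From a nonempty layer, the next layer has at least $m_0$ vertices with probability at least $c$. By Lemma 4, the search then stops within $C\log\mu$ more steps with probability at least $1/2$. Repeating this in successive blocks gives the bound on $j$.

The layers before $S_j$ contain at most $\mu^2$ vertices in all. Each new layer has conditional mean size at most $C\mu$, so it exceeds $\mu^2$ with probability at most $e^{-\mu}$. This proves the claim.

**Searching from $t$.** Start a search from $t$, stopping at step $k$. If it dies and the pair is connected, then $\ell=d(s,t)\le k$ and the pair is $m$-slow. Otherwise continue for $b=\lceil L/2\rceil$ steps, and put $R=D_{k+b}(t)$ and $S'=S_{k+b}(t)$. By Lemmas 2 and 4, $|R|\le n^{0.6}$ and $|S'|\ge c\lambda^b$, except with probability $Ce^{-c\mu}+Cn^{-20}$.

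Let $h$ be the least integer with $\lambda^h>\mu n$, and put $a=h-b-1$. Then $a\to\infty$ and $\lambda^a\le\mu\sqrt n$.

**Searching from $s$.** If $s\in R$, then $\ell<k+h$, and we set $j=0$. Otherwise start a search from $s$ in $G-R$, stopping at step $j$. This search does not examine the links to $S'$.

If it has not died, continue for $a$ steps and apply Lemma 4 with $g_x=\sum_{y\in S'}A_{xy}/(p|S'|)$. The number of links between the last layer and $S'$ then has conditional mean at least $cp|S'|\lambda^a\ge c\lambda^h/n\ge c\mu$. So, except with probability $Ce^{-c\mu}+Cn^{-20}$, there are at least $c\lambda^h/n$ distinct $s$–$t$ paths of length $j+k+h$.

If a layer before the $j$th has a link to $S'$, replace $j$ by the first such layer, so that $\ell<j+k+h$. This must happen if the search died and the pair is connected. In every case, $D_j(s)$ is now the same in $G$ as in $G-R$, and $\ell\le j+k+h$.

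**Conclusion.** If $\lambda<\mu$, then $\lambda^h\le\mu^2n$ and the pair is $m$-slow. If $\lambda\ge\mu$, then $j=k=0$. Either $\ell<h$ and $\lambda^\ell\le mn$, or $\ell=h$ and $\sigma_{st}\ge c\lambda^h/n$. In both cases the pair is $m$-fast. The failure probabilities sum to at most $C\exp(-m^{1/4})$ for $m\le M$. ∎

### B.6 Proof of Lemma 6

Let $b^{[m]}$ be the part of $b$ due to $m$-regular pairs. We first show that
$$\|b^{[m]}\|_\nu\le C_\nu\exp(C\log^2m),\qquad 2\le m\le M.\tag{3}$$

**Fast pairs.** A geodesic of length $\ell$ joining an $m$-fast pair has weight $1/\sigma_{st}\le\omega_\ell$, where
$$\omega_\ell=\min\{1,mn\lambda^{-\ell}\}\,1\{\lambda^{\ell-1}\le mn\},\qquad\sum_\ell\omega_\ell\lambda^\ell\le Cmn.\tag{4}$$
These pairs contribute at most $(nL)^{-1}\sum_{a,a'}\omega_{a+a'}P_a(v)P_{a'}(v)$ to $b_v$. Only $a+a'\le CmL$ occurs, so Lemma 2 bounds the norm by $C_\nu m^2$.

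**Slow pairs.** Say that $s$ *hangs from* $x$ if $s=x$, or if $s$ is connected to $x$ and $|D_{d(s,x)+1}(s)|\le m$. Let $H_j$ be the set of $s$ with $d(s,x)=j$ and $|D_{j+1}(s)|\le m$. It is empty for $j\ge m$.

Take $s\in H_j$ with $j\ge1$. Let $y$ lie on a geodesic from $s$ to $x$, at distance $i=\lfloor j/2\rfloor$ from $x$. Then $s\in D_{i+1}(y)\subset D_{j+1}(s)$, so $y\in H_i$. Hence $|H_j|\le m|H_{\lfloor j/2\rfloor}|$. Iterating, at most $E_m=1+m^{2+\log_2m}$ vertices hang from any $x$.

Let $v$ lie on a geodesic joining an $m$-slow pair with witnesses $j,k$. If $d(s,v)<j$ or $d(v,t)<k$, then $s$ or $t$ hangs from $v$. There are at most $2E_mn$ such pairs.

Otherwise let $s'$ and $t'$ be the vertices of that geodesic at distances $(j-1)_+$ from $s$ and $(k-1)_+$ from $t$. Then $s$ hangs from $s'$, $t$ hangs from $t'$, and $\lambda^{d(s',v)+d(v,t')}\le m^3n$. Each pair adds at most 1 to $\mathrm{Bet}_v$. So slow pairs add at most
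$$2E_mn+E_m^2\sum_{\lambda^{a+a'}\le m^3n}P_a(v)P_{a'}(v).$$
By Lemma 2 this has norm at most $C_\nu E_m^2m^4nL$, which proves (3).

**Summation.** An $(m+1)$-regular pair is at distance at most $CmL$. So by Lemma 5, the increment $X=b^{[m+1]}-b^{[m]}$ satisfies $\|X\|_1\le Cm\exp(-m^{1/4})$. Combining this with (3),
$$\|X\|_\nu^\nu\le\|X\|_1^{1/2}\|X\|_{2\nu-1}^{\nu-1/2}\le C_\nu\exp\big(C_\nu\log^2m-m^{1/4}/2\big).$$
The norms of the increments are therefore summable in $m$, uniformly in $n$. Since $b=b^{[M]}$ on $\Omega$, the first claim follows, and $\|(b-b^{[m]})1_\Omega\|_1\le\epsilon/2$ for some fixed $m$.

Every $m$-regular pair is $K$-fast with $K=m^{2m+1}$. By (4) and Lemma 2, the $K$-fast pairs with $d(s,v)<\eta L$ or $d(v,t)<\eta L$ contribute at most $CK\eta$ to $\|b\|_1$. Take $\eta$ small. ∎

### B.7 Proof of Lemma 7

Let $\ell^*=L+O(1)$ be the largest $\ell$ with $\lambda^{\ell-1}\le Kn$. Put $\ell_0=(1-\eta/2)L$, and take $m=K$ in (4). Let $\mathcal E$ be the event that $D_{2r}(v)$ and $D_{2r}(w)$ induce trees and that $d(v,w)>\ell_0$. Since $\Pr(d(v,w)\le\ell_0)\le C\lambda^{\ell_0}/n$, Lemma 2 gives $\Pr(\mathcal E)\to1$.

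Let $\mathcal N=D_{r-1}(v)\cup D_{r-1}(w)$ and $H=G-\mathcal N$. Let $\mathcal F$ record $\mathcal N$ and the graph induced on it. We need only consider outcomes in which this graph consists of two trees. Let $\partial$ be their vertices at depth $r-1$.

A *port* is a link $xu$ with $x\in\partial$ and $u\in H$. Given $\mathcal F$, the potential ports and the links of $H$ are independent, with their original probabilities. Let $\Pi$ be the set of ordered pairs in $\partial$ that lie in different branches of the tree at $v$.

For $s,u,u',t\in H$, put $a=d_H(s,u)$, $a'=d_H(u',t)$ and $\ell=a+a'+2r$. Call the quadruple *admissible* if $\ell\le\ell^*$ and $\min(a,a')+r\ge\eta L$. Put
$$\sigma^*=\sigma^H_{su}\sigma^H_{u't}+\sigma^H_{st}1\{d_H(s,t)=\ell\}.$$
Let $\chi=\sigma^H_{su}\sigma^H_{u't}/\sigma^*$ if the quadruple is admissible, $d_H(s,t)\ge\ell$ and $\sigma^*\ge\lambda^\ell/(Kn)$. Let $\chi=0$ otherwise. Define
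$$F(u,u')=\frac1{nL}\sum_{s,t}\chi,\qquad Q(F)=\sum_{(x,x')\in\Pi}\ \sum_{u,u'\in H}\hat A_{xu}\hat A_{x'u'}F(u,u'),$$
with $F=0$ outside $H\times H$. The matrix $F$ depends only on $H$, so it is the same for both roots.

**Step 1: $b_v^{K,\eta}-Q(F)\overset p\to0$.** A *route* for $s,t\in H$ is an ordered pair of distinct ports $(xu,x'u')$ with $d_H(s,u)+d_H(u',t)\le\ell^*$. It is *good* if $(x,x')\in\Pi$ and $(s,u,u',t)$ is admissible. Any $s$–$t$ path of length at most $\ell^*$ that meets $\mathcal N$ defines a route by its first entry and last exit.

Work on $\mathcal E$. A geodesic counted in $b_v^{K,\eta}$ stays within $\ell^*-\eta L$ of $v$, so it avoids $D_{r-1}(w)$. Its ends lie in $H$ and its route is good. Pairs with no good route thus contribute to neither quantity.

Suppose a pair has exactly one route, and that route is good. The tree path is the only geodesic between $x$ and $x'$, so $d(s,t)=\min\{\ell,d_H(s,t)\}$. If $d_H(s,t)<\ell$, no geodesic meets $\mathcal N$. Otherwise $\sigma_{st}=\sigma^*$ and $\sigma_{st}(v)=\sigma^H_{su}\sigma^H_{u't}$. Either way, the pair contributes $\chi/(nL)$ to both quantities.

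Hence $nL|b_v^{K,\eta}-Q(F)|$ is at most the number of triples $(s,t,\text{good route})$ for which a second route exists. Let $(e,e')$ be the good route. We claim that a port other than $e$ ends within $H$-distance $\ell_0$ of $s$, or a port other than $e'$ ends within $H$-distance $\ell_0$ of $t$. If the second route has the same entry or the same exit, this follows from $\ell^*-\min(a,a')\le\ell_0$. Otherwise one of its two distances is at most $\ell^*/2\le\ell_0$.

By symmetry, consider the first possibility. Put $\epsilon=\eta/20$. W.p.a. 1, $|\partial|p\le n^{\epsilon-1}$ and every ball in $H$ of radius $j\le\ell^*$ has at most $n^\epsilon\lambda^j$ vertices. Condition on such $\mathcal F$ and $H$, and fix $a,a'$.

- If the extra port differs from $e'$, choose $s$ and $t$, and then the outer ends of the three ports. The expected count is at most $n^{2+3\epsilon}\lambda^{a+a'+\ell_0}\,n^{3\epsilon-3}$.
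- If it equals $e'$, choose $s$, then $u$ and $u'$, and then $t$. The expected count is at most $n^{1+3\epsilon}\lambda^{a+a'+\ell_0}\,n^{2\epsilon-2}$.

Since $\lambda^{a+a'}\le Kn$, summing over $a,a'$ gives at most $n^{1-\eta/2+6\epsilon+o(1)}=o(n)$. This completes Step 1.

**Step 2: $Q(F)-\zeta z_v\overset p\to0$.** Write $\|F\|^2=n^{-2}\sum F(u,u')^2$. With path counts taken in $H$,
$$F(u,u')\le\frac1{nL}\sum_{a,a'}\omega_{a+a'+2r}P_a(u)P_{a'}(u').$$
Lemma 2 and (4) give $\|F\|=O_p(\lambda^{-2r})$.

Let $J$ be the indicator matrix of $H\times H$, and set
$$\zeta=\lambda^{2r}\frac{\varphi'F\varphi}{\varphi'J\varphi},\qquad F_0=F-\zeta\lambda^{-2r}J .$$
Then $\varphi'F_0\varphi=0$ and $\|F_0\|=O_p(\lambda^{-2r})$. On $\mathcal E$ we have $Q(J)=N_v$, so $Q(F)-\zeta z_v=Q(F_0)$. We bound the variance and the mean of $Q(F_0)$ given $\mathcal F$ and $H$.

*Variance.* Let $n_v=|S_{r-1}(v)|$, so that $\lambda n_v=O_p(\lambda^r)$. Center the port indicators. The linear terms have variance at most
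$$C\sum_{x,u}p\Big(n_vp\sum_{u'}\big(|F_0(u,u')|+|F_0(u',u)|\big)\Big)^2\le C(\lambda n_v)^3\|F_0\|^2,$$
where $x$ ranges over $S_{r-1}(v)$. The quadratic terms have variance at most $C(\lambda n_v)^2\|F_0\|^2$. The total is $O_p(\lambda^{-r})=o_p(1)$.

*Mean.* For each neighbor $j$ of $v$, let $g_j$ be the sum of the columns of $A$ indexed by the vertices of $\partial$ in branch $j$. Let $g_j^\perp$ be its component orthogonal to $\varphi$, and let $|\cdot|$ be the Euclidean norm. The mean is $\sum_{j\ne k}g_j'F_0g_k$. Since $\varphi'F_0\varphi=0$, its absolute value is at most
$$2n\|F_0\|\Big(\sum_j|g_j|\Big)\Big(\deg(v)\sum_j|g_j^\perp|^2\Big)^{1/2}.$$
Here $\sum_j|g_j|\le\sqrt n\,pn_v=O_p(\lambda^r/\sqrt n)$ and $\deg(v)=O_p(\lambda)$. It therefore suffices to show that
$$\sum_j|g_j^\perp|^2=o_p(\lambda^{2r-1}/n).\tag{5}$$

Let $A_\perp=A-\lambda\varphi\varphi'/n$. By Lemma 1, the entries of $A_\perp^k$ are at most $C(\rho\lambda)^k/n$ in absolute value. On $\mathcal E$, the left side of (5) is the sum of $(A_\perp^2)_{xy}$ over pairs of paths of length $r-1$ from $v$ that have the same first link and end at $x$ and $y$. This path sum is nonnegative for every graph, being a sum of squares.

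By Lemma 2, unions with cycles and non-injective labellings change its expectation by at most $n^{-3/2+o(1)}$. Grouping the other pairs by their number $i$ of shared links gives
$$\sum_{i=1}^{r-1}\sum_y(A^i)_{vy}\big(A_\perp^{2(r-i)}\big)_{yy}\le\frac{C\lambda^{2r-1}}n\sum_{i=1}^{r-1}\lambda^{1-i}\rho^{2(r-i)} .$$
The last sum tends to zero because $r\to\infty$ and $\lambda\ge1+c$. Markov's inequality gives (5).

Both steps apply to $w$ with the same $F$, and hence with the same $\zeta$. ∎
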